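\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\z}{\mathbb Z}
\newcommand{\f}{\mathbb F}
\newcommand{\w}{\widetilde}
\newcommand{\rp}{\mathbb R\mathrm P}
\newcommand{\cp}{\mathbb C\mathrm P}
\newcommand{\scs}{\,\sharp_{S^1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Free Involutions on Simply Connected $5$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

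\begin{abstract}
We classify the closed smooth $5$-manifolds with fundamental group $\z/2$ whose second homotopy group has no $2$-torsion. No condition is placed on $w_1$, on $w_2$, or on the action of $\pi_1$ on $\pi_2$. This determines the smooth free involutions on every connected sum of $S^3$-bundles over $S^2$. On $S^2\times S^3$ there are $18$, two more than in the published list. For arbitrary $\pi_2$ we show that a homotopy type contains at most four diffeomorphism types, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The closed simply connected $5$-manifolds were classified by Smale \cite{Smale} and Barden \cite{Barden}. To classify their free involutions up to conjugation is to classify the $5$-manifolds with fundamental group $\z/2$, and several cases of this problem have been studied. The sphere $S^5$ carries four smooth free involutions \cite[\S14D]{Wall}. Geiges and Thomas \cite{GT} obtained the orientable quotients of spin manifolds from ten models by surgery on $2$-spheres. Hambleton and Su \cite{HS} treated the orientation preserving involutions that act trivially on a torsion free $H_2$, and Su \cite{Su} treated all free involutions on $S^2\times S^3$.

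In this paper we allow any rank, any action on homology and any Stiefel--Whitney classes. We assume only that $H_2$ has no $2$-torsion. Invariants appear that are absent from \cite{HS} and \cite{Su}, and one of them shows that the lists in those papers are incomplete.

\smallskip

We first describe the invariants. Manifolds are closed and smooth, and cohomology has coefficients in $\f=\z/2$ unless others are shown. Let $M^5$ have fundamental group $\{1,T\}$, group ring $\Lambda$ and universal cover $p\colon\w M\to M$. Let $\z_\pm$ be $\z$ with $T$ acting by $\pm1$. If $\pi_2(M)$ is torsion free, then by \cite{Reiner}
$$\pi_2(M)\cong\z_+^a\oplus\z_-^b\oplus\Lambda^c$$
for unique $a,b,c$. Let $t$ generate $H^1(M)$, and put $w=w_2(M)$ and $v=w+t^2$. For orientable $M$ we also use the following.

\begin{itemize}
\item The form $\lambda(x,y)=\langle txy,[M]\rangle$ on $V=H^2(M)/\ker(t\cup-)$. The space $V$ is the orthogonal sum of the images $V^\pm$ of $H^2(M;\z_\pm)$. Their dimensions $(m,n)$ are $(a+1,b)$ if $t^3\ne0$, and $(a,b-1)$ if $t^3=0$. We write $w^\pm\in V^\pm$ for the components of $w$, and $\bar\tau\in V^+$ for the image of $t^2$.
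\item The homomorphism $\phi\colon H^2(\w M;\z)\to\f$, $\phi(u)=\langle t\,w_4(p_!L_u),[M]\rangle$, where $L_u$ is the line bundle with Chern class $u$ and $p_!$ is the direct image. Its restriction to the classes with $Tu=-u$ is $\phi_-$.
\item If $w=t^2$, the class $q\in\Omega_4^{\Pin^+}/\pm=\{0,\dots,8\}$ of a characteristic submanifold.
\item If $\phi=0$, two signs $\ep^+$ and $\ep^-$. They are Gauss sums of index invariants of Dirac operators, defined in \S\ref{sec:index}.
\end{itemize}

\begin{theorem}\label{thm:main}
The $5$-manifolds $M$ with $\pi_1(M)=\z/2$ and $\pi_2(M)\cong\z_+^a\oplus\z_-^b\oplus\Lambda^c$ are the following. Unless the contrary is stated, each listed combination of invariants belongs to exactly one diffeomorphism type.
\begin{enumerate}
\item $M$ is orientable and $\w M$ is spin.

\smallskip
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$w$&$t^3$&condition&$\phi=0$&$\phi\ne0$\\ \hline
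$0$&$\ne0$&$a$ odd, $b$ even&none&one\\ \hline
$0$&$0$&$a$ even, $b$ odd&$\ep^+,\ep^-$&one, if $c\ge1$\\ \hline
$t^2$&$\ne0$&$b$ even&$q+a$ odd; $\ep^+,\ep^-$&$q+a$ odd, if $c\ge1$\\ \hline
$t^2$&$0$&$a$ even, $b$ odd&$q=0,4,8$; $\ep^+,\ep^-$&$q=2,6$; $q=0,4,8$ if $c\ge1$\\ \hline
\end{tabular}
\end{center}
\smallskip

\noindent The signs are subject to two restrictions. If $a\le1$, then $\ep^+\cos(\pi q/4)\ge0$, where $q$ is read as $0$ when $w=0$. If $b\le1$ and $w=t^2$, then $\ep^-=1$.

\item $M$ is orientable, $\w M$ is not spin, and $tv=0$. Then $c\ge1$. Either $t^3\ne0$ and $b$ is even, or $t^3=0$, $a$ is even and $b$ is odd. In each case there are four manifolds with $\phi=0$, distinguished by $(\ep^+,\ep^-)$, and if $c\ge2$ there is one with $\phi\ne0$, $\phi_-=0$. If $t^3=0$ there is also one with $\phi_-\ne0$.

\item $M$ is orientable, $\w M$ is not spin, and $tv\ne0$. The invariants consist of one row from each of the tables

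\smallskip
\begin{center}\small
\begin{tabular}{|c|l|l|}
\hline
$t^3=0$&$w^+=0$&$m$ even\\
$t^3=0$&$w^+\ne0$&$m\ge1$\\
$t^3\ne0$&$w^+=0$&$m\ge2$ even\\
$t^3\ne0$&$w^+=\bar\tau$&$m\ge1$\\
$t^3\ne0$&$w^+\ne0,\bar\tau$ and $t^5\ne0$&$m\ge2$\\
$t^3\ne0$&$w^+\ne0,\bar\tau$ and $t^5=0$&$m\ge3$\\ \hline
\end{tabular}\quad
\begin{tabular}{|l|l|}
\hline
$w^-=0$&$n$ even\\
$w^-\ne0$&$n\ge1$\\ \hline
\end{tabular}
\end{center}
\smallskip

\noindent with $(w^+,w^-)\ne(\bar\tau,0)$, and with $(w^+,w^-)\ne(0,0)$ if $c=0$. If $t^3=0$ and $w^-=0$, there is the further choice between $\phi_-=0$ and $\phi_-\ne0$. Otherwise $\phi_-=0$ if and only if $w^-=0$. There are exactly two manifolds, instead of one, in the \emph{exceptional cases}
$$c=0,\ a=1,\ \phi_-=0\qquad\text{and}\qquad c=0,\ b=1,\ t^3\ne0,\ w^+=\bar\tau.$$
They are distinguished by the sign $\delta$ of \S\ref{sec:orient}.

\item $M$ is nonorientable. Then $b=a+1$, and the manifolds are

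\smallskip
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
&$w=0$&$w=t^2$&$\w M$ not spin\\ \hline
$t^3\ne0$&one&none&one, if $c\ge1$\\ \hline
$t^3=0$&one&one&one, if $c\ge1$\\ \hline
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:count}
The number of conjugacy classes of smooth free involutions on $\sharp_r(S^2\times S^3)$ is
$$10j^2+10j+4\quad\text{if }r=2j,\qquad 24j^2+36j+18\quad\text{if }r=2j+1.$$
For even $r$ they all preserve orientation. For $r=2j+1$ exactly $3(j+1)$ reverse it.
\end{corollary}

The second theorem deals with torsion.

\begin{theorem}\label{thm:torsion}
Consider $5$-manifolds $M$ with fundamental group $\z/2$.
\begin{enumerate}
\item The diffeomorphism types with no $2$-torsion in $\pi_2(M)$ correspond bijectively to the following pairs $(M_0,U)$. The manifold $M_0$ is one of those in Theorem \ref{thm:main}, and $U$ is an isomorphism class of finite $\Lambda$-modules of odd order, with eigenspaces $U_\pm$. If $M_0$ is orientable, each of $U_+$ and $U_-$ has the form $C\oplus C$. If not, $U_+\cong U_-$ as groups. Here $U$ is the torsion of $\pi_2(M)$, and $M_0$ has the same invariants as $M$.
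\item For arbitrary $\pi_2(M)$, at most four diffeomorphism types are homotopy equivalent to $M$, and at most two if $M$ is spin or nonorientable. The bound four is attained by $\rp^5$.
\item If $2$-torsion is allowed, the number of homotopy types with a given module $\pi_2$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:error}
Corollary \ref{cor:count} gives $15$ orientation preserving involutions on $S^2\times S^3$, whereas \cite[Corollary 1.2]{Su} gives $13$. For $\pi_2=\z_+$ and $w=t^2$, each of the values $q=2$ and $q=6$ belongs to two manifolds. So \cite[Theorem 1.1(1)]{Su} and \cite[Theorem 3.1]{HS} need correction. In \S\ref{sec:constr} we give a short direct proof that $q$ is not a complete invariant, and we locate the error. The results that we quote from those papers are not affected.
\end{remark}

\begin{remark}
We do not obtain a list when $\pi_2$ has $2$-torsion. By Theorem \ref{thm:torsion}(3), such a list would need more invariants than those above. By (2), what is missing is the homotopy classification, up to an ambiguity of at most four.
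\end{remark}

As in \cite{HS} and \cite{Su}, the framework is Kreck's modified surgery \cite{Kreck}. In \S2 we study the second Postnikov stage and define the index invariants. In \S3 we compute the bordism groups and determine which of their elements contain normal $2$-smoothings. The theorems are proved in \S4, where the main task is to find the orbits of the self-equivalences.

\section{Preliminaries}

\subsection{The second Postnikov stage}
Until \S\ref{sec:torsion}, let $A=\z_+^a\oplus\z_-^b\oplus\Lambda^c$, and let $P$ be a connected space with $\pi_1=\z/2$, $\pi_2=A$ and no higher homotopy groups. Put $A^*=H^2(\w P;\z)$ and $A_\pm=\{e\in A:Te=\pm e\}$. We write $\w x=p^*x$, and $x(e)$ for the value of $\w x$ on $e\in A$.

After a change of basis, the invariant $k\in H^3(\z/2;A)=\f^b$ is supported on at most one summand $\z_-$. If $k=0$, put $P_0=\rp^\infty$ and $n=b$. If $k\ne0$, put $n=b-1$ and $P_0=Q=B\Pin(2)$, where $\Pin(2)=U(1)\cup jU(1)\subset Sp(1)$. The space $Q$ is an $\rp^2$-bundle over $\mathbb H\mathrm P^\infty$, and it is the second Postnikov stage of $\rp^2$.

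A map $X\to P$ then amounts to a map $X\to P_0$ together with classes
$$x_1,\dots,x_a\in H^2(X;\z),\quad y_1,\dots,y_n\in H^2(X;\z_-),\quad u_1,\dots,u_c\in H^2(\w X;\z).$$
We use the same letters for the universal classes. If $k\ne0$, let $u_0$ generate $H^2(\w Q;\z)$, and include $l=0$ when we speak of the $u_l$. The group $H^2(P;\z_-)$ is torsion free. The torsion of $H^2(P;\z)$ is $\{0,\tau\}$, and $\tau$ reduces to $t^2$.

The transfers $\tr^\pm\colon A^*\to H^2(P;\z_\pm)$ have a common reduction $\tr$ mod $2$. The class $N(u)=w_4(p_!L_u)$ is the Evens norm \cite{Evens} of $u$ mod $2$. We use the standard formulas
\begin{equation}\label{eq:norm}
\begin{gathered}
p^*N(u)=u\cdot Tu,\qquad tN(u+u')=tN(u)+tN(u'),\\
Sq^1N(u)=0,\qquad Sq^2N(u)=(\tr u+t^2)N(u),\\
N(\w x)=x^2+t^2x\ \text{ for }x\in H^2(P;\z),\qquad N(\w y)=y^2\ \text{ for }y\in H^2(P;\z_-).
\end{gathered}
\end{equation}
Put $H=H^2(P)$, $R=\ker(t\colon H\to H^3(P))$ and $V=H/R$. Let $H^\pm\subset H$ be the reduction of $H^2(P;\z_\pm)$. A bar denotes the image in $V$.

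\begin{lemma}\label{lem:coh}\
\begin{enumerate}
\item $R=\im\tr$ has the basis $\{\tr u_l\}$, and $\tr u_0=t^2$. Thus $t^3=0$ if and only if $k\ne0$.
\item $V=V^+\oplus V^-$, where $V^\pm=H^\pm/R=H^2(P;\z_\pm)/\tr^\pm A^*$. The $x_i$, together with $\bar\tau$ if $k=0$, form a basis of $V^+$. The $y_j$ form a basis of $V^-$. If $x\in H$ has components $x^\pm\in V^\pm$, then $Sq^1x=tx^-$.
\item $H^3(P)=tH\cong V$, and $t$ identifies $S^2V\oplus\langle N(u_l)\rangle$ with $H^5(P)$. Multiplication by $t$ is injective on $H^3(P)$ and $H^5(P)$.
\item The torsion of $H_*(P;\z_\pm)$ is killed by $2$, and so is $H_5(P;\z_\pm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gysin sequence gives $\ker t=\im\tr$ and $\ker p^*=\im t$, and $\w P$ has no odd cohomology. The bundle description of $Q$ gives $H^*(Q)=\f[t,N(u_0)]/(t^3)$.

The cohomology of the fibre of $P\to P_0$ has a basis of monomials permuted by $T$. The invariant monomials are restrictions of monomials in $x_i,y_j,N(u_l)$. A free orbit $\{\mu,T\mu\}$ contributes a copy of $H^*(\w P_0)$ to the Serre spectral sequence, and this copy is realized by the transfers of $\mu H^*(\w P_0)$. So the spectral sequence collapses, and $H^*(P)$ is the direct sum of $H^*(P_0)[x_i,y_j,N(u_1),\dots,N(u_c)]$ and a space of transfers. This gives (1)--(3). Part (4) follows by transfer, because $H_*(\w P;\z)$ is torsion free and even.
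\end{proof}

The space $P$ is a fibrewise torsor over $K(A,2)$. So a class $\psi\in H^2(P;A)$ defines a map $1+\psi\colon P\to P$ over $\rp^\infty$. If $e\in A_\pm$, $x\in H^2(P;\z_\pm)$ and $\psi=e_*x$, this map acts on degree two classes by
\begin{equation}\label{eq:transv}
h\mapsto h+h(e)\,x,\qquad u\mapsto u+u(e)\,\w x\quad(u\in A^*).
\end{equation}
It is a homotopy equivalence when $x(e)\in\{0,-2\}$.

\begin{lemma}\label{lem:aut}
Every automorphism of $H$ that fixes $t^2$ and preserves $H^\pm$ is induced by a self-equivalence of $P$. So are the substitutions $u_l\mapsto u_l+\w y_j$ and, for $l\ge1$, $u_l\mapsto u_l+\w x_i$. These substitutions act trivially on $H$.
\end{lemma}

\begin{proof}
Take $\psi$ with values in one summand of $A$. In this way we can add to $x_i$, to $y_j$, or to $u_l$ with $l\ge1$, any class with the same coefficients that does not involve it. We can also add $\w y_j$ to $u_0$. On $H$ we obtain the elementary transvections that add an element of $H^+$ to $x_i$, of $H^-$ to $y_j$, or of $R$ to $\tr u_l$ with $l\ge1$. These generate the group in question.
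\end{proof}

\subsection{Index invariants and characteristic submanifolds}\label{sec:index}
Let $X$ be an oriented $5$-manifold with a double cover $\w X$, classified by $t$, and let $\ell$ be the associated real line bundle. Define $\lambda$ and $\phi$ as in \S1. Consider the bundles of algebras $\mathbb C_+=X\times\mathbb C$ and $\mathbb C_-=\w X\times_T\mathbb C$, where $T$ acts by conjugation. The rank one $\mathbb C_\pm$-modules $L_x$ correspond to the classes $x\in H^2(X;\z_\pm)$.

Let $\cS^+$ be the set of $\Spin^c$-structures on $X$. Let $\cS^-$ be the set of $\Spin^{c_-}$-structures on $\w X\to X$ in the sense of \cite{Nak}; their structure group is $\Spin(5)\times_{\pm1}\Pin(2)$. The set $\cS^\pm$ is nonempty if and only if $w_2(X)+t^2$ lifts to $H^2(X;\z_\pm)$, and it is then a torsor over this group. A structure $s$ has a class $c_s\in H^2(X;\z_\pm)$, with $c_{s+x}=c_s+2x$, and a conjugate $\bar s=s-c_s$. The class $c_s$ reduces to $w_2(X)$ for $s\in\cS^+$, and to $w_2(X)+t^2$ for $s\in\cS^-$.

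For $s\in\cS^\pm$ and a virtual $\mathbb C_\pm$-module $\xi$ we define $\eta^\pm(s,\xi)\in\mathbb R/\z$ as follows.
\begin{itemize}
\item $\eta^+(s,\xi)$ is the image of $\xi\cap[X]_s$ in $K_5(\rp^\infty)=\z[\frac12]/\z$. Equivalently, it is the difference of the reduced eta invariants of the Dirac operators twisted by $\xi\otimes\ell$ and by $\xi$ \cite{APS}. Its untwisted value on $\rp^5$ is $\pm\frac18$ \cite{Gilkey}.
\item For $s\in\cS^-$, the spinor bundle with fibre $\mathbb H^2$ is a $\mathbb C_-$-module, through right multiplication. The Dirac operator twisted by $\xi$ is real and skew-adjoint, and $\eta^-(s,\xi)$ is $\frac12$ times its mod $2$ index \cite{AS}.
\end{itemize}
Both are bordism invariants. Put $\eta^\pm(s)=\eta^\pm(s,1)$, so that $\eta^\pm(s+x)=\eta^\pm(s,L_x)$. Relative eta invariants of quotients of $S^2\times S^3$ were used for a different purpose in \cite{GW}.

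\begin{lemma}\label{lem:eta}
Let $s\in\cS^\pm$ and $\eta=\eta^\pm$.
\begin{enumerate}
\item If $X$ fibres over $S^1$ with fibre $Y$, and $t$ comes from the generator of $H^1(S^1)$, then $\eta(s,\xi)$ is half the index of the twisted $\Spin^c$ Dirac operator on $Y$.
\item $\eta(s+x+x')-\eta(s+x)-\eta(s+x')+\eta(s)=\frac12\lambda(x,x')$.
\item $\eta(s+\tr^\pm u)=\eta(s)+\frac12\phi(u)$.
\item $\eta^+(s+\tau)=-\eta^+(s)$, $\ \eta^+(\bar s)=\pm\eta^+(s)$ and $\eta^-(\bar s)=\eta^-(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\eta^+$, the map $K_5(S^1)\to K_5(\rp^\infty)$ sends the generator to $\frac12$. For $\eta^-$, first push forward to $S^1$. The index bundle is a virtual $\mathbb C_-$-module whose rank is the index on $Y$. For either spin structure on $S^1$, the operator $d/d\theta$ on $\mathbb C_-=\mathbb R\oplus\ell$ has a one-dimensional kernel.

(2), (3) We have $\eta(s,p_!\zeta)=0$ for every complex bundle $\zeta$ on $\w X$. For $\eta^+$ this holds because $K_5(\mathrm{pt})=0$. For $\eta^-$ it holds because the kernel is a complex vector space. Taking $\zeta=p^*\xi$ gives $\eta(s,\xi\otimes\ell)=-\eta(s,\xi)$.

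We claim that for a $\mathbb C_\pm$-module $E$ of rank two,
$$\eta(s,1-E+\det E)=\tfrac12\langle t\,w_4(E),[X]\rangle.$$
The Koszul complex of a transverse section of $E$ is exact away from the zero set, which is a union of circles. By excision, the left side is a sum of contributions of these circles. The local model near a circle depends only on the value of $t$ on it. If $t$ vanishes there, the contribution is a direct image from $\w X$, so it is zero. Otherwise it is $\frac12$. To see this, apply (1) to the mapping torus of the identity, or of complex conjugation, on $\cp^1\times\cp^1$, with $E=\mathcal O(1,0)\oplus\mathcal O(0,1)$. This proves the claim.

Taking $E=L_x\oplus L_{x'}$ gives (2). Taking $E=p_!L_u$, whose determinant is $L_{\tr^\pm u}\otimes\ell$, gives (3).

(4) The first formula is the case $\xi=1$ above. Conjugation of spinors identifies the $\Spin^c$ Dirac operators of $s$ and $\bar s$ up to sign. For $s\in\cS^-$, the structures $s$ and $\bar s$ induce the same $\Spin(5)\times_{\pm1}Sp(1)$-structure, and hence the same operator.
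\end{proof}

Let $M$ be orientable with $\phi=0$. We shall see in Proposition \ref{prop:or} that $tv=0$, so both sets $\cS^\pm$ are nonempty. By (3), $\eta^\pm$ descends to the $V^\pm$-torsor $\cS^\pm/\tr^\pm A^*$. Summing over this torsor, define
$$\ep^\pm(M)=|V^\pm|^{-1/2}\sum_s\exp\big(2\pi i\,\eta^\pm(s)\big).$$
The form $\lambda$ is nondegenerate by Poincar\'e duality, so (2) shows that this number has modulus one. It is real, by (4) and because $2\eta^-=0$. Thus it is a sign, and it does not depend on the orientation. These signs are analogues of the Browder--Livesay invariant \cite{BL}.

\smallskip

A \emph{characteristic submanifold} of $X$ is a hypersurface dual to $t$. A spin structure on $TX\oplus2\ell$ gives it a $\Pin^+$-structure, and hence a class $q\in\Omega_4^{\Pin^+}=\z/16$. This defines an isomorphism $\Omega_5^{\Spin}(\rp^\infty;2\ell)\cong\z/16$, with generator $\rp^5$ \cite{GT,KT}. Changing the spin structure by $t$ changes the sign of $q$. The spin structure also determines $s_0^\pm\in\cS^\pm$. With a suitable sign convention for $q$,
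\begin{equation}\label{eq:q}
q\equiv\langle t^5,[X]\rangle\bmod2,\qquad\eta^+(s_0^+)=q/8,\qquad\eta^-(s_0^-)=0.
\end{equation}
It suffices to check this on $\rp^5$, where the last formula holds because the scalar curvature is positive. A spin structure on $TX$ itself gives $s_0^+\in\cS^+$ with $\eta^+(s_0^+)=0$, since $\Omega_5^{\Spin}(\rp^\infty)=0$.

\subsection{Construction of manifolds}\label{sec:constr}
We write $M\scs M'$ for the connected sum along circles that generate the fundamental groups \cite[\S3]{HS}. Let $Y_f$ be the mapping torus of a diffeomorphism $f$ of a simply connected $4$-manifold $Y$. By the Mayer--Vietoris sequence,
\begin{equation}\label{eq:torus}
\pi_2(M\scs Y_f)=\pi_2(M)\oplus\operatorname{coker}\big(f_*^2-1\colon H_2(Y;\z)\to H_2(Y;\z)\big),
\end{equation}
and $T$ acts on the second summand by $f_*$. An ordinary connected sum with a simply connected manifold $N$ adds $\Lambda\otimes H_2(N;\z)$ to $\pi_2$.

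The quotient of the Brieskorn manifold $z_0^d+z_1^2+z_2^2+z_3^2=0$, $|z|=1$, by the involution $(z_0,-z_1,-z_2,-z_3)$ has $w=t^2$ and $q=\pm d$. For odd $d$ it is a homotopy $\rp^5$. For $d=2$ it has Postnikov stage $Q$, and we call it $\Sigma$. See \cite{GT} and \cite[\S2]{Su}.

We can now justify Remark \ref{rem:error}. For odd $l\in\z/16$, let $X(l)$ be a homotopy $\rp^5$ with a spin structure on $TX(l)\oplus2\ell$ such that $q=l$. Form $M=X(l)\scs X(l')$ compatibly with these structures. Then $\w M=S^2\times S^3$, $\pi_2(M)=\z_+$ and $q=l+l'$.

The standard bordism from $M$ to $X(l)\sqcup X(l')$ is obtained from $M$ by attaching cells of dimension at least four. So every $\Spin^c$-structure on $M$ extends over it. The bordism is homotopy equivalent to $X(l)\cup_{S^1}X(l')$, so all pairs of structures on the two summands arise. By \eqref{eq:q}, the set of values of $\eta^+$ on $M$ is $\{(\pm l\pm l')/8\}$. It is $\{0,\pm\frac14\}$ for $(l,l')=(1,1)$, and $\{\frac12,\pm\frac14\}$ for $(l,l')=(3,-1)$. These two manifolds both have $q=2$, and they are not diffeomorphic.

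The error is the assertion in \cite[Proposition 3.2(2)]{Su} that conjugation on $\cp^\infty$ interchanges the generators of the subgroup $\z/4$ of $\Omega_5^{\Spin}(\rp^\infty\times\cp^\infty;2\ell)$. One generator is $[\rp^5,\tau]-[\rp^5,0]$, and it is fixed because $-\tau=\tau$.

\section{Normal $2$-types and bordism groups}

\subsection{Modified surgery}
Fix $w_1\in\{0,t\}$ and $w\in H$, and put $v=w+t^2$. Let $B\to BO$ be the fibration for which a $B$-structure on $X$ is a map $f\colon X\to P$ together with identifications of $w_1(X)$ and $w_2(X)$ with $f^*w_1$ and $f^*w$. The fibre of $B\to P$ is $B\Spin$. A $B$-manifold is a \emph{normal $2$-smoothing} if $f$ is an isomorphism on $\pi_1$ and $\pi_2$. Every $M$ is a normal $2$-smoothing over its own Postnikov stage. The following consequence of \cite{Kreck} holds for arbitrary $\pi_2$; see \cite[Proposition 3.1]{Su}.

\begin{proposition}\label{prop:kreck}
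Two $5$-manifolds with fundamental group $\z/2$ that have $B$-bordant normal $2$-smoothings are diffeomorphic.
\end{proposition}

We compute $\Omega_5(B)$ by the spectral sequence with $E^2_{i,j}=H_i(P;\Omega_j^{\Spin})$, where the coefficients are twisted by $w_1$. Here $\Omega_j^{\Spin}=\z,\f,\f,0,\z,0$ for $j=0,\dots,5$. Put
$$D=Sq^2+w\quad\text{if }w_1=0,\qquad D=Sq^2+tSq^1+v\quad\text{if }w_1=t.$$
The differential $d_2$ is dual to $D$ on the row $j=1$. On the row $j=0$ it is reduction mod $2$ followed by the dual of $D$ \cite{Teichner}.

By Lemma \ref{lem:coh}, the image of a bordism class in $H_5(P;\z^{w_1})$ is determined by $\lambda$ and $\phi$. Let $F\subset\Omega_5(B)$ be the subgroup on which $\lambda$ and $\phi$ vanish. It has the filtration quotients $E^\infty_{4,1}$, $E^\infty_{3,2}$ and $E^\infty_{1,4}$. The group $E^3_{3,2}$ is dual to $\ker(D|H^3(P))$. By Lemma \ref{lem:coh}(4), the group $E^3_{4,1}$ is dual to $Z/DH$, where
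$$Z=\{z\in H^4(P):Dz\in\im(Sq^1+w_1)\}.$$
Write $S^2V\oplus\langle N(u_l)\rangle=\Pi\oplus\Xi$, with the \emph{mixed part} $\Xi=V^+V^-$ and the \emph{pure part} $\Pi=S^2V^+\oplus S^2V^-\oplus\langle N(u_l)\rangle$. Lemma \ref{lem:coh} and the Cartan formula give the following table, for $x\in V$.
\begin{equation}\label{eq:table}
\begin{array}{|l|c|c|}
\hline
&w_1=0&w_1=t\\ \hline
\im(Sq^1+w_1)\text{ in degrees }5,\ 6&t\,\Xi,\ \ t^2\Pi&t\,\Pi,\ \ t^2\Xi\\
D(tx)&t\big(x(x+\bar w)+\bar\tau x^-\big)&tx(x+\bar w)\\
D(t^2x)&t^2x(x+\bar v)&t^2\big(x(x+\bar w)+\bar\tau x^-\big)\\ \hline
\end{array}
\end{equation}

\begin{lemma}\label{lem:rho}
For $z\in Z$ there is $u\in A^*/2$ with $p^*z=u^2+\w wu$. The formula $\rho(z)=\tr u$ defines a homomorphism $\rho\colon Z\to R\cap\langle w,t^2\rangle$ with kernel $DH+(Z\cap t^2H)$.
\end{lemma}

\begin{proof}
Since $H^5(\w P)=0$, we have $(Sq^2+\w w)p^*z=0$. The operator $Sq^2+\w w$ on the polynomial ring $H^*(\w P)$ is exact in positive degrees. Indeed, if $\w w\ne0$ we take it as one of the variables, and in both cases the K\"unneth formula reduces the statement to one variable. So $u$ exists, and it is unique up to adding $\w w$.

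As $p^*z$ is invariant, $u+Tu\in\{0,\w w\}$, and hence $\tr u\in\langle w,t^2\rangle$. If $\tr u=0$, then $u=\w x$ with $x\in H$, and $z+Dx\in\ker p^*=t^2H$.
\end{proof}

\begin{lemma}\label{lem:K3}\
\begin{enumerate}
\item If $w_1=t$ and $\w w\ne0$, then the $K3$ surface is zero in $\Omega_4(B)$.
\item If $w_1=0$ and $w\ne t^2$, then $E^\infty_{1,4}=0$.
\item If $w_1=0$, $k\ne0$, $w^+\ne0$ and $w^-\ne0$, then $E^\infty_{3,2}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $w_1=w=0$. There is a map $Q\to P$ over $\rp^\infty$. The group $\Omega_5^{\Spin}(Q)$ has order two and is detected in $E_{4,1}$ \cite[\S3]{Su}. This proves (2) in this case.

Now let $\w w\ne0$. Then $\Omega_*(\w B)$ is the $\Spin^c$-bordism of a product of copies of $\cp^\infty$. So $\Omega_5(\w B)=0$, and $\Omega_4(\w B)$ is torsion free. An element of the latter is determined by the pair $(\sigma,g)$, where $\sigma$ is the signature and $g\in A\otimes A$ is the intersection form on $A^*$. If $g=0$, then $8$ divides $\sigma$.

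For $e\in A$ with $w(e)=1$, the map $\cp^2\to\w P$ given by $e$ represents $[e]=(1,e\otimes e)$. So $(8,0)=9[e]-[3e]$ occurs, and $K3=\pm2\cdot(8,0)$. If $w_1=t$, then $T$ reverses the sign of $(8,0)$, which proves (1).

Let $w_1=0$, and let $B_1$ be the part of $B$ over $S^1\subset\rp^\infty$. The Wang sequence gives $\Omega_5(B_1)=\Omega_4(\w B)^T$. The map to $\Omega_5(B)$ kills every element $(1+T)\beta$, because the corresponding manifold lifts to $\w B$. The group $E_{1,4}$ is generated by $K3\times S^1$, which corresponds to $\pm(1+T)(8,0)$. This proves (2).

In (3), choose $e\in A_+$ and $e'\in A_-$ with $w(e)=w(e')=1$. Since $\bar\tau=0$, \eqref{eq:table} gives $\ker(D|H^3(P))=\langle tw\rangle$. So $E^\infty_{3,2}$ is generated by a class supported on the map $S^1\times S^2\to P$ given by $e$. This class comes from $\Omega_5(B_1)$ and has $g=0$, so it is a multiple of $(8,0)$. But
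$$(8,0)=(1+T)\big(4[e]+[e']-[2e+e']\big).\qedhere$$
\end{proof}

\subsection{Computation of $\Omega_5(B)$ in the orientable case}
Let $w_1=0$. Following \cite{HS}, we speak of \emph{type} I if $\w w\ne0$, of \emph{type} II if $w=0$, and of \emph{type} III if $w=t^2$. From now on $\cS^\pm$ denotes the set of structures on the universal tangent bundle over $B$. It is a torsor over $H^2(P;\z_\pm)$ when the sign belongs to
$$I=\{\pm:v\in H^\pm\},$$
and it is empty otherwise. Each bordism class defines functions $\eta^\pm$ on these sets.

We need two kinds of elements of $F$. Let $e\in A_\pm$ with $w(e)=0$. Map $S^2\times S^2$ to $\w P$ by $e$ on each factor. This map extends to the mapping torus of the identity if $e\in A_+$, and to the mapping torus of the product of two reflections if $e\in A_-$. Choosing a $B$-structure, we get a class $\theta(e)$. Its forms on the fibre are even, so it lies in $F$. The index on the fibre is $(c_s(e)/2)^2$, so Lemma \ref{lem:eta}(1) gives
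\begin{equation}\label{eq:theta}
\eta^+(s)=\tfrac14c_s(e)\ \text{ on }\cS^+,\qquad\eta^-(s)=\tfrac14c_s(e)\ \text{ on }\cS^-.
\end{equation}
Note that $c_s(e)=0$ when $s$ and $e$ have opposite signs. In type III, $\theta(e)$ has $q=0$. Let $\Theta$ be the subgroup generated by the $\theta(e)$.

If $k=0$ and $w\in H^+\setminus R$, then sending each $x_i$ to $0$ or $\tau$ gives a $B$-structure on $\rp^5$, and we put $\omega=2[\rp^5]$. If $k\ne0$ and $w=t^2$, we put $\omega=2[\Sigma]$, using the section $Q\to P$. In all other cases we put $\omega=0$.

\begin{proposition}\label{prop:or}
Let $w_1=0$.
\begin{enumerate}
\item A symmetric form $\lambda$ on $V$ and a $T$-invariant homomorphism $\phi\colon A^*\to\f$ come from $\Omega_5(B)$ if and only if
$$V^+\perp V^-,\quad\lambda(x,x)=\lambda(w,x),\quad\phi(\w x)=\lambda(v,x)\quad\text{for all }x\in H,$$
and $\phi(u)=0$ whenever $\tr u=v$.
\item An element of $\Omega_5(B)$ is determined by $\lambda,\phi,\eta^+,\eta^-$ and, in type III, $q$.
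\item $F$ is generated by $\Theta$ and $\omega$. It has order $2^{\nu+\kappa}$, where $\nu=\sum_{\pm\in I}\dim V^\pm/\langle\bar v\rangle$, and $\kappa$ is $|I|$, $|I|-1$, $2$ in types I, II, III respectively. In type I, $\Theta$ contains all pairs of constant functions with values in $\{0,\frac12\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:table} and \eqref{eq:norm}, the displayed conditions describe the kernel of $d_2$ in $H_5(P;\z)$. In this kernel the values $\phi(u_l)$ are arbitrary. If $\tr u=v$, there is $s\in\cS^-$ with $c_s=\tr^-u$. Parts (3) and (4) of Lemma \ref{lem:eta} then give $\phi(u)=0$. This is an additional condition, of index two, exactly when $0\ne v\in R$.

The only other possible differential on $E_{5,0}$ is $d_3$, since $E_{0,4}=\z$ survives. Its target is dual to $\ker(D|H)$. Restriction to $\w P$ shows that this kernel lies in $\langle w,t^2\rangle$, and $Dt^2=t^2v$. So it equals $\langle w\rangle$ unless $0\ne v\in R$.

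The class $w$ vanishes on the image of $d_3$. This follows by naturality for $w\colon P\to K(\f,2)$: over $K(\f,2)$ the spectral sequence computes $\Omega^{SO}_*$, and $H_5(K(\f,2);\z)=\z/2$ is generated by the Wu manifold. Hence $d_3$ has rank at most one, and it is zero unless $0\ne v\in R$. This proves (1).

\smallskip
\noindent\emph{Upper bound for $|F|$.} By \eqref{eq:table}, $t^2x\in Z$ if and only if $x^+v^-+v^+x^-=0$. The solution space is $V$ if $\bar v=0$, it is $V^\pm$ if $0\ne\bar v\in V^\pm$, and otherwise it is $\langle\bar v\rangle$. Since $t^2v=Dt^2$, Lemma \ref{lem:rho} gives
$$\dim E^\infty_{4,1}\le\nu+\dim\im\rho.$$
Next, $D(tx)=0$ means $x(x+\bar w)=\bar\tau x^-$ in the polynomial ring on $V$. By unique factorization there is at most one nonzero solution. It is $\bar w$ if $\bar w\ne0$ and $\bar\tau w^-=0$, and it is $\bar v$ if $\bar\tau\ne0$ and $0\ne\bar v\in V^-$. We distinguish three cases.
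\begin{itemize}
\item $v\in R$. Then $\bar w=\bar\tau$, and $\dim\im\rho+\dim E^3_{3,2}\le\dim\langle w,t^2\rangle$.
\item $v\notin R$ and $w\in R$. Then $I=\{+\}$, $E^3_{3,2}=0$ and $\im\rho\subset\langle w\rangle$.
\item $v,w\notin R$. Then $\rho=0$, because $\rho(z)=t^2$ would give $0=\tr p^*z=t^4+t^2w=t^2v$. Moreover $\dim E^\infty_{3,2}\le|I|$. Indeed, if $I$ is empty, a nonzero solution requires $\bar\tau=0$, and then Lemma \ref{lem:K3}(3) applies.
\end{itemize}
By Lemma \ref{lem:K3}(2), $E^\infty_{1,4}$ contributes only in type III, and there it has order at most two. In every case we obtain $|F|\le2^{\nu+\kappa}$.

\smallskip
\noindent\emph{Lower bound.} For $e\in A_\pm$, the function \eqref{eq:theta} on $\cS^\pm$ is affine, with linear part $x\mapsto\frac12x(e)$. Using the basis dual to the $x_i$ or the $y_j$, we obtain every linear part that vanishes on $\bar v$ and $\bar\tau$.

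In type I, choose $e'$ with $w(e')=1$. Then $e=e'\pm Te'$ gives the constant $\frac12$ on $\cS^\pm$. In type II with $k\ne0$, the element $e_0\in A_-$ dual to $u_0$ gives the constant $\frac12$ on $\cS^-$, since $c_s\equiv\tr^-u_0$ modulo $2H^2(P;\z_-)$.

If $\omega=0$, this already gives $2^{\nu+\kappa}$ pairs of functions. In type I with $\omega\ne0$ it gives half as many, and $\omega$ supplies the rest because it has $\eta^+=\pm\frac14$. In type III, $\Theta$ gives $2^{\nu-1}$ pairs if $k=0$ and $2^\nu$ pairs if $k\ne0$, while $q(\omega)$ has order $8$ and $4$ respectively.

So the invariants take at least $2^{\nu+\kappa}$ values on $\Theta+\langle\omega\rangle$. This proves (2) and (3).
\end{proof}

In particular, $\theta(e)$ is additive in $e\in A_\pm\cap\ker w$.

\subsection{Computation of $\Omega_5(B)$ in the nonorientable case}

\begin{proposition}\label{prop:nonor}
Let $w_1=t$. Every class has $\phi=0$, and $\lambda$ vanishes on $V^+$ and on $V^-$. If $\lambda$ is nondegenerate for some class, then $b=a+1$, $w\in R$ and $F=0$.
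\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:table}, as does the relation $\lambda(w,x)=\lambda(x,x)=0$. If $\lambda$ is nondegenerate, then $\dim V^+=\dim V^-$ and $\bar w=0$.

We have $E^2_{1,4}=H_1(P;\z_-)=0$. By \eqref{eq:table}, $E^3_{3,2}=0$ and $Z\cap t^2H=0$. So $E^3_{4,1}$ is dual to $\im\rho$. By \eqref{eq:norm}, $DN(u)=(\tr u+w)N(u)$. Choosing $u$ with $\tr u=w$ shows that $w\in\im\rho$.

If $\im\rho$ were larger than $\langle w\rangle$, we would have $0\ne v=\rho(z)$ for some $z$. Then $z=N(u)+t^2x$ with $\tr u=v$. So $Dz=t^2N(u)+D(t^2x)$ would involve some $t^2N(u_l)$, contrary to $Dz\in t^2\Xi$. Hence $E^3_{4,1}$ is dual to $\langle w\rangle$, and we are done if $w=0$.

If $w=t^2$, then $k\ne0$, and the group $E^3_{4,1}$ comes from the retract $Q$. It dies there, because $\Omega_5^{\Spin}(Q;\ell)=0$ by Olbermann \cite{Olb}; see \cite[Proposition 3.2(4)]{Su}.

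If $\w w\ne0$, we may assume by Lemma \ref{lem:aut} that $w=\tr u_1$. Then $E^3_{4,1}$ comes from the retract $P'$ defined by $P_0$ and $u_1$. For $P'$ we have $V^-=0$, so $E^2_{5,0}=0$, and also $E^3_{3,2}=0$. By Lemma \ref{lem:K3}(1), the group $E^2_{0,4}=\z/2$ must be killed. Only $d_4$ on $E_{4,1}$ can do this, so $E^\infty_{4,1}=0$.
\end{proof}

\subsection{Existence of normal $2$-smoothings}
The next result replaces the construction of individual models, such as that of $Y_1'$ in \cite[\S4]{Su}.

\begin{proposition}\label{prop:real}
Let $w_1=0$. A class in $\Omega_5(B)$ contains a normal $2$-smoothing if and only if $\lambda$ is nondegenerate on $V$.
\end{proposition}

\begin{proof}
For a normal $2$-smoothing $M$, the map $H^i(P)\to H^i(M)$ is bijective for $i=2$ and injective for $i=3$. So $\lambda$ is nondegenerate by Poincar\'e duality.

Conversely, represent the class by $f\colon X\to P$ with $f$ bijective on $\pi_1$ and surjective on $\pi_2$. Represent generators of the kernel on $\pi_2$ by $r$ disjoint copies of $S^2\times D^3$. We may assume that $f$ maps them to the base point. Let $X_0$ be the complement of their interiors.

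The module $J=H_2(\partial\w X_0;\z)=\cE\oplus\cM$ carries the hyperbolic form, where $\cE\cong\Lambda^r$ is spanned by the parallels and $\cM\cong\Lambda^r$ by the meridians. Let $\cL$ be the kernel of $J\to H_2(\w X_0;\z)$. By excision, $H_2(\w X_0,\partial\w X_0;\z)=A$, so there is an exact sequence
\begin{equation}\label{eq:seq}
0\to J/\cL\to H_2(\w X_0;\z)\to A\to0.
\end{equation}
By duality, $H^3(\w X_0;\z)\cong A$ is torsion free. So $H_2(\w X_0;\z)$ is torsion free, and every class in $H^2(\w X_0)$ is integral. It follows that $\cL=\cL^\perp$ has $\z$-rank $2r$, and that $J/\cL$ is dual to $\cL$.

We show that $\cL$ is free. By excision, $H^2(X_0,\partial X_0)=H$. For $z\in H^2(X_0)$, the functional $h\mapsto\langle tzh,[X_0,\partial X_0]\rangle$ on $H$ vanishes on $R$. Since $\lambda$ is nondegenerate, it equals $\lambda(x,-)$ for some $x\in H$. Then $t(z+f^*x)=0$ by duality, so $z+f^*x$ is a transfer. It has the same restriction to $\partial X_0$ as $z$.

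Now $\cL$ is Poincar\'e dual to the image of $H^2(\w X_0;\z)$. Hence the image of $\cL$ in $J\otimes_\Lambda\f=H^2(\partial X_0)$ is the whole image of $H^2(X_0)$, which has dimension $r$. A summand $\z_\pm$ of $\cL$ lies in $(1\pm T)J$, so it maps to zero. Therefore $\cL\cong\Lambda^r$.

Thus $\cL$ is a free direct summand. It is a Lagrangian for the quadratic form too, because $\Lambda$ has trivial involution and no torsion. So $(J;\cM,\cL)$ is a formation, and $L_5(\Lambda)=0$ \cite[\S13A]{Wall}. A formation that is zero in the $L$-group becomes a boundary after adding a trivial formation; that is, its two Lagrangians acquire a common Lagrangian complement \cite[\S9]{Ranicki}. Adding a trivial formation amounts to adding trivial spheres to our link. So we may assume that $\cM$ and $\cL$ have a common Lagrangian complement. It is the graph of a skew-symmetric matrix $\chi\colon\cE\to\cM$, whose diagonal is zero.

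Now pass the $i$-th sphere once through the $j$-th along $g\in\pi_1$. Consider a $3$-chain whose boundary is a combination of parallels. Its intersection numbers with the spheres change by the elementary skew-symmetric matrix with entries $\pm g$, applied to the coefficients of its boundary. So $\cL$ changes by the corresponding transvection of $J$, as in \cite[\S6]{Wall}. By such moves we realize the transvection $-\chi$, after which $J=\cL\oplus\cE$.

Surgery on the new link is compatible with the $B$-structure, since $\pi_3(BO)=0$. By \eqref{eq:seq}, the resulting manifold has $\pi_2=H_2(\w X_0;\z)/\cE\cong A$. It is a normal $2$-smoothing.
\end{proof}

\section{Proof of the theorems}

\subsection{Nonorientable manifolds}\label{sec:nonor}
By Proposition \ref{prop:nonor}, a class with nondegenerate $\lambda$ is determined by a perfect pairing of $V^+$ with $V^-$, and $w\in R$. By Lemma \ref{lem:aut}, all such pairings are equivalent. By the same lemma, the orbit of $w$ depends only on whether $w=0$, $w=t^2$ or $\w w\ne0$. The second case requires $t^3=0$, and the third requires $c\ge1$. Proposition \ref{prop:kreck} now gives the uniqueness in Theorem \ref{thm:main}(4).

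For existence, start with the three manifolds with $(a,b,c)=(0,1,0)$ from \cite{Su}. They are the sphere bundle of $\ell\oplus\mathbb R^2$ over $\rp^3$, the sphere bundle of $2\ell\oplus\mathbb R^2$ over $\rp^2$, and $S^3\times\rp^2$. Take the sum along circles with $a$ copies of the mapping torus of $\mathrm{id}\times\text{reflection}$ on $S^2\times S^2$. Then take the connected sum with $c$ bundles over $S^2$ with fibre $S^3$, one of them nontrivial if $\w M$ is to be nonspin. By \eqref{eq:torus} this realizes every entry of the table. It also shows that Proposition \ref{prop:real} holds for $w_1=t$.

\subsection{Orientable manifolds}\label{sec:orient}
Call $(w,\lambda,\phi)$ a \emph{primary datum} if $\lambda$ is nondegenerate and the conditions of Proposition \ref{prop:or}(1) hold.

\begin{lemma}\label{lem:primary}
Up to self-equivalences of $P$, a primary datum is determined by the number $\lambda(\bar\tau,\bar\tau)$ and by which of $w$, $v$, $w^+$, $w^-$, $w^++\bar\tau$, $\phi$, $\phi_-$ vanish.
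\end{lemma}

\begin{proof}
The vector $w^\pm$ is the characteristic vector of $V^\pm$. A nondegenerate symmetric form over $\f$ is determined by its dimension and by whether its characteristic vector is zero. Suppose that $\bar\tau\notin\{0,w^+\}$. If $\lambda(\bar\tau,\bar\tau)=1$, then $\bar\tau$ spans a line with nonalternating complement. If $\lambda(\bar\tau,\bar\tau)=0$, then $\bar\tau$ lies in a hyperbolic plane orthogonal to $w^+$. So the listed data determine $(V^+,V^-,\lambda,\bar\tau)$. By Lemma \ref{lem:aut}, we may assume that two given primary data have the same $\lambda$. Their classes $w$ and $w'$ then differ by an element of $R$.

If $\bar w\notin\{0,\bar\tau\}$, choose a functional $\mu$ on $V$ with $\mu(\bar w)=1$ and $\mu(\bar\tau)=0$. The automorphism $h\mapsto h+\mu(h)(w+w')$ carries $w$ to $w'$ and preserves $\lambda$. Otherwise $w$ or $v$ lies in $R$, and an automorphism of $R$ does the same. So we may assume that $w=w'$.

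Suppose that $v\notin R$. Since $\lambda(v,\bar\tau)=0$, some $x_i$ or $y_j$ pairs nontrivially with $v$. The substitutions of Lemma \ref{lem:aut} then make $\phi(u_l)=0$ for $l\ge1$. If $w^-\ne0$, they also make $\phi(u_0)=0$. If $w^-=0$, then $\phi(u_0)$ is determined by the vanishing of $\phi_-$.

Suppose that $v\in R$. Then $\phi$ factors through $\tr$, so it is a functional on $R$ that vanishes on $v$. Its restriction to $R_0=R\cap\langle w,t^2\rangle$ is determined by the vanishing of $\phi_-$. The automorphisms of $R$ that fix $R_0$ act transitively on the nonzero functionals with a given restriction to $R_0$.
\end{proof}

This proof and Proposition \ref{prop:or}(1) also show which primary data exist. They are those of Theorem \ref{thm:main}(1)--(3), with $q$, $\ep^\pm$ and $\delta$ disregarded. Note that $\phi\ne0$ whenever $v\notin R$. In type III, \eqref{eq:q} gives $q\equiv m\bmod2$. If moreover $k\ne0$, then $\tr^+u_0=\tau$, and Lemma \ref{lem:eta} gives $q\equiv2\phi(u_0)\bmod4$.

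Fix a primary datum. The classes with this datum form a coset of $F$. By Propositions \ref{prop:real} and \ref{prop:kreck}, each of them contains a normal $2$-smoothing, which is unique up to diffeomorphism. Write $\alpha\sim\alpha'$ if the two manifolds are diffeomorphic. It remains to determine this relation on the coset.

Changing the $B$-structure by $t$ replaces $(\eta^+,\eta^-,q)$ by $(-\eta^+,\eta^-,-q)$. We call this the \emph{sign change}. Further relations come from \eqref{eq:transv}.

\begin{lemma}\label{lem:moves}
Let $\alpha$ belong to the coset.
\begin{enumerate}
\item Let $e\in A_\pm$ with $w(e)=0$. If there is $u\in A^*$ with $\phi(u)=1$ and $u(e)\in\{0,-1\}$, then $\alpha\sim\alpha+\theta(e)$.
\item Let $\bar x\in V^\pm$ with $\lambda(v,\bar x)=0$. Assume type I, or assume type II with $k\ne0$ and $\bar x\in V^-$. Then $\alpha$ is equivalent to a class with the same $\eta^\mp$, and with $\eta^\pm(s)$ replaced by $\eta^\pm(s+n_sx)$. Here $x$ is a lift of $\bar x$ and the integers $n_s$ are odd.
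\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in A_\pm$ and $x\in H^2(P;\z_\pm)$, with $w(e)=0$ and $x(e)\in\{0,-2\}$. The self-equivalence $1+e_*x$ fixes $w$. Composing with it gives a new normal $2$-smoothing of the same manifold. By \eqref{eq:transv}, $\phi(u)$ changes by $u(e)\phi(\w x)$. The form $\lambda$ is unchanged if $\bar x=0$, or if $H$ vanishes on $e$.

The class $c_s$ is replaced by $c_s+c_s(e)x$. So the structure on the manifold that corresponds to $s$ is replaced by
$$s+\tfrac12c_s(e)\,x.$$
A priori this holds up to adding $\tau$ to all elements of $\cS^+$, and we remove that ambiguity by a sign change. In type III the structure $s_0^+$ is fixed, so $q$ is unchanged.

(1) Take $x=\tr^\pm u$. Then $x(e)=2u(e)$, $\bar x=0$ and $\phi(\w x)=0$. By Lemma \ref{lem:eta}(3), $\eta^\pm(s)$ changes by $\frac14c_s(e)$. Now use \eqref{eq:theta} and Proposition \ref{prop:or}(2).

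(2) If $\bar x=0$ there is nothing to prove, and if $\bar x=\bar\tau$ we use the sign change. Otherwise we can choose the lift $x$ with $\w x$ primitive. We use an elementary fact: given a primitive integral functional and a nonzero mod $2$ functional on a lattice, there is a vector on which the first is $0$ or $-1$ and the second is $1$.

In type I this gives $e'\in A$ with $x(e')\in\{0,-1\}$ and $w(e')=1$, and we put $e=e'\pm Te'$. In type II we take for $x$ a sum of some $y_j$, and for $e$ the element $e_0$ dual to $u_0$. In both cases $H$ vanishes on $e$, we have $\phi(\w x)=\lambda(v,x)=0$, and $\frac12c_s(e)$ is odd for $s\in\cS^\pm$.
\end{proof}

\noindent\underline{The case $\phi\ne0$.} By the elementary fact just used, Lemma \ref{lem:moves}(1) applies to every primitive $e\in A_\pm\cap\ker w$. These elements generate $A_\pm\cap\ker w$, unless $A_\pm=\z e_1$ with $w(e_1)=1$. In that situation the lemma applies to $2e_1$, unless $\phi(u)=u(e_1)\bmod2$ for all $u$. So $\alpha\sim\alpha+\theta$ for all $\theta\in\Theta$, except when for one of the signs
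\begin{equation}\label{eq:exc}
A_\pm=\z e_1,\qquad w(e_1)=1,\qquad\phi=e_1\bmod2.
\end{equation}
The first two conditions force $c=0$, and then $a=1$ or $(b,k)=(1,0)$ according to the sign. Using $\phi(\w x)=\lambda(v,x)$, we see that \eqref{eq:exc} describes exactly the two exceptional cases of Theorem \ref{thm:main}(3).

In type II we have $F=\Theta$, so there is one manifold. In type III, $F/\Theta$ is detected by $q$. So the manifolds are classified by $\pm q$, and $q$ runs through a residue class mod $2$ if $k=0$, and mod $4$ if $k\ne0$.

In type I with $\omega\ne0$, the class $2\omega$ has constant $\eta^+=\frac12$. So $F/\Theta$ has order two, and it is detected by the function $2\eta^+$. Parts (2) and (4) of Lemma \ref{lem:eta} give
\begin{equation}\label{eq:twice}
2\eta^+(s+x)=2\eta^+(s)+\tfrac12\lambda(\bar\tau,x).
\end{equation}
Here $\bar\tau\notin\{0,\bar v\}$, so there is $\bar x\in V^+$ with $\lambda(\bar\tau,\bar x)=1$ and $\lambda(v,\bar x)=0$. Lemma \ref{lem:moves}(2) then changes $2\eta^+$. Hence in type I every class in the coset is equivalent to one in $\alpha+\Theta$. So there is one manifold if \eqref{eq:exc} fails. If it holds, there are at most two, given by $\alpha$ and $\alpha+\theta(2e_1)$.

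Assume \eqref{eq:exc}, and choose $s\in\cS^\pm$ with $|c_s(e_1)|=1$. It is unique up to conjugation and, for the plus sign, up to adding $\tau$. By Lemma \ref{lem:eta}(4), the number $\cos2\pi\eta^\pm(s)$ is a diffeomorphism invariant. It is nonzero, for the following reasons.
\begin{itemize}
\item For the minus sign, $2\eta^-=0$.
\item For the plus sign with $k\ne0$, we have $\phi(u_0)=0$. So $2\eta^+=0$ by Lemma \ref{lem:eta}(3) and (4).
\item For the plus sign with $k=0$, we have $m=2$ and $\lambda(\bar\tau,\bar\tau)=1$. So $4\eta^+=\frac12$, by \eqref{eq:twice} with $x=\tau$.
\end{itemize}
Let $\delta$ be the sign of this number. Adding $\theta(2e_1)$ changes $\eta^\pm(s)$ by $\frac12$, so it reverses $\delta$. Thus there are exactly two manifolds.

\medskip

\noindent\underline{The case $\phi=0$.} Now $v\in R$, $\nu=m+n$, and $\eta^\pm$ is a function on a $V^\pm$-torsor.

In type I the coset has $2^{m+n+2}$ elements. By Lemma \ref{lem:moves}(2), translating $\eta^+$ and $\eta^-$ does not change the manifold. Distinct translations give distinct functions, because $\lambda$ is nondegenerate. So there are at most four manifolds. Adding the constants in $\Theta$ changes $\ep^+$ and $\ep^-$ independently, so there are exactly four.

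For the other types put $Q^\pm(x)=\eta^\pm(s_0^\pm+x)-\eta^\pm(s_0^\pm)$, when $s_0^\pm$ is defined. This is a quadratic refinement of $\frac12\lambda$ on $V^\pm$, with values in $\frac14\z/\z$. Two refinements of a nondegenerate form are isometric if and only if their Gauss sums agree \cite{Brown,Wood}. The isometries fix the characteristic vector $w^+=\bar\tau$, so by Lemma \ref{lem:aut} they are induced by self-equivalences of $P$.

In type II we have $k\ne0$, and the coset has $2^{m+n+1}$ elements. So all $2^m$ refinements $Q^+$ occur, together with all $2^{n+1}$ functions $\eta^-$ that satisfy Lemma \ref{lem:eta}(2). The translations have two orbits on the latter, and $\ep^-$ separates them. The form on $V^+$ is alternating, and $\ep^+$ is given by the Arf invariant of $Q^+$. It takes both values unless $m=0$, in which case it is $1$.

In type III a class is determined by $(q,Q^+,Q^-)$, and $Q^+(\bar\tau)=-q/4$ by \eqref{eq:q}. There are $2^{m+n+2}$ such triples, so all of them occur. The normalized Gauss sums of $Q^+$ and $Q^-$ are $\ep^+e^{-\pi iq/4}$ and $\ep^-$. Hence $(\pm q,\ep^+,\ep^-)$ is a complete invariant.

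It remains to find its values. The form on $V^-$ is alternating, so $\ep^-$ is arbitrary unless $n=0$, when it is $1$. If $k\ne0$, then $4$ divides $q$ and $V^+$ is alternating. So $\ep^+$ is arbitrary unless $m=0$, when it is $\cos(\pi q/4)$.

If $k=0$, then $V^+$ has an orthonormal basis with sum $\bar\tau$. On this basis $Q^+$ takes arbitrary values $\pm\frac14$. Let $\beta$ be the sum of these $m$ signs. Then
$$\beta\equiv-q\bmod4,\qquad\ep^+=e^{\pi i(q+\beta)/4}.$$
For given $q\equiv m\bmod2$, both signs $\ep^+$ occur unless $m=1$, or $m=2$ and $4\mid q$. In those cases $\ep^+$ is the sign of $\cos(\pi q/4)$. These are the restrictions stated in (1), and Theorem \ref{thm:main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor:count}]
By \cite{Smale}, $\w M\cong\sharp_r(S^2\times S^3)$ if and only if $\w M$ is spin and $\pi_2(M)\cong\z^r$. So we sum the entries of (1), and of the first two columns of (4), over $a+b+2c=r$. Put $C=\binom{j+1}2$ and $C'=\binom{j+2}2$.

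For $r=2j$ only the third row of (1) contributes, and it gives $4(2j^2+2j+1)+4C$. For $r=2j+1$ the four rows give
$$C',\qquad2(j+1)^2+C,\qquad10j^2+14j+7+5C,\qquad3(2j^2+2j+1)+2C'+3C,$$
and (4) gives $3(j+1)$.
\end{proof}

\subsection{Torsion}\label{sec:torsion}
The definition of $B$ and the spectral sequence make sense over any space. In the nonorientable case we need only $d_2$ on the row $j=1$. Its description follows from the case of a vector bundle by naturality, since $B$ maps onto its base in mod $2$ homology by the Leray--Hirsch theorem.

\begin{proof}[Proof of Theorem \ref{thm:torsion}(1)]
Since $U$ has odd order, $\pi_2(M)\cong A\oplus U$ with $A$ torsion free, and $H^3(\z/2;U)=0$. So the Postnikov stage of $M$ is the fibre product over $\rp^\infty$ of a space $P$ as above and a fibrewise $K(U,2)$. Its projection to $P$ is a $2$-local homology equivalence. Hence $M$ defines a class in $\Omega_5(B)$ with nondegenerate $\lambda$. By Proposition \ref{prop:real} and \S\ref{sec:nonor}, this class contains a normal $2$-smoothing $M_0$. It is unique by Proposition \ref{prop:kreck}, and it has the same invariants as $M$.

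The bordism group of the normal $2$-type of $M$ has $2$-primary part $\Omega_5(B)$. By transfer, its odd part embeds in $H_5(K(A\oplus U,2);\z)$. Write $U=\bigoplus U_i$ with $U_i$ cyclic. By the K\"unneth formula, the last group is $\bigoplus_{i<j}\operatorname{Tor}(U_i,U_j)$, and the class of $\w M$ in it is given by the linking form.

This form is nonsingular and alternating. If $M$ is orientable, it is $T$-invariant, so $U_+$ and $U_-$ are orthogonal and symplectic. Otherwise $T$ reverses its sign, so $U_+$ and $U_-$ are isotropic and dual to each other. This gives the conditions on $U$. In both cases the form is unique up to automorphisms of the module $U$. So manifolds with the same $(M_0,U)$ have bordant normal $2$-smoothings, and they are diffeomorphic.

For existence, let $N$ be odd and put $d=\frac12(N+1)\pm\frac12(N-1)T$. Then $\Lambda/d$ is $\z/N$ with $T=\pm1$. By crossing changes between the components of a trivial link, construct two null-homotopic $2$-spheres in $M_0$ with linking number $d$. Surgery on them preserves the class in $\Omega_5(B)$. By \eqref{eq:seq}, it adds $\Lambda/d\oplus\Lambda/\bar d$ to $\pi_2$, where $\bar T=T$ in the orientable case and $\bar T=-T$ otherwise. Several such pairs realize every admissible $U$.
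\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}(2)]
Let $h\colon M'\to M$ be a homotopy equivalence. It preserves Stiefel--Whitney classes, so both manifolds define classes in the bordism group over $(M,w_1,w_2)$. We can choose the structure on $M'$ so that their difference vanishes in $E_{5,0}$. Its component in $E_{4,1}\subset H_4(M;\f)=\f$ is read off from the spin structure on the preimage of a circle generating $\pi_1(M)$. Changing the structure on $M'$ by $t$ changes this component, so we may assume that it is zero.

Now map to the Postnikov stage $P$ of $M$. We obtain normal $2$-smoothings of $M$ and $M'$ whose difference lies in filtration three. By Proposition \ref{prop:kreck}, the number of diffeomorphism types is at most $|E^\infty_{3,2}|\,|E^\infty_{1,4}|$.

Let $z\in H^3(P)$ with $Dz=0$. By Serre's computation of $H^*(K(\pi_2,2))$, this ring is polynomial, and $Sq^2$ maps $H^3(\w P)$ injectively to the indecomposables. So $p^*z=0$, and $z=tx$ with $x\in H^2(P)$. Then $Dz=t\gamma$ with $p^*\gamma=\w x(\w x+\w w)$. Since $t\gamma=0$, the class $\gamma$ is a transfer. Hence $\w x(\w x+\w w)$ lies in the image of $1+T$ on $H^4(\w P)=S^2H^2(\w P)$.

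Project to the polynomial ring on $H^2(\w P)/\im(1+T)$, which is a domain. It follows that $\w x$ or $\w x+\w w$ lies in $\im(1+T)=p^*\im\tr$. Therefore $z\in\langle t^3,tw\rangle$.

If $M$ is nonorientable, then $E^2_{1,4}=0$, and $tw=0$ because the third Wu class vanishes. Let $M$ be orientable with $w\ne t^2$. Map $\rp^2\vee S^2$ to $P$ by an isomorphism on $\pi_1$, with $w$ nonzero on $S^2$ if $\w w\ne0$. This map extends over the Postnikov stage of $\rp^2\vee S^2$, whose $\pi_2$ is torsion free. So Lemma \ref{lem:K3}(2) gives $E^\infty_{1,4}=0$. Finally, if $w=t^2$, each of the two groups has order at most two.

This gives the stated bounds. The four manifolds $X(1)$, $X(3)$, $X(5)$, $X(7)$ show that the bound four is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}(3)]
Let $Y=\sharp_2(S^2\times S^2)$. Identify its intersection form with the tensor square of the symplectic form on $\z^2$. For $j\ge1$, by \cite{Wall4} there is a diffeomorphism $f_j$ of $Y$ that induces
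$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\otimes g_j,\qquad g_j=\begin{pmatrix}0&-1\\1&2^j\end{pmatrix}.$$
Then $f_{j*}^2-1=-2^j(1\otimes g_j)$, and modulo $2$ the map $f_{j*}$ permutes the basis freely. So the cokernel in \eqref{eq:torus} is $(\Lambda/2^j)^2$.

Let $N_i$ be Smale's spin manifold with $H_2=(\z/2^i)^2$. For $1\le j\le r$, let $M_j$ be the connected sum of $\rp^5\scs Y_{f_j}$ with all the $N_i$ for which $1\le i\le r$ and $i\ne j$. All the $M_j$ have $\pi_2\cong\bigoplus_{i=1}^r(\Lambda/2^i)^2$.

Using the Evens norm, $\phi(u)=\langle tN(u),[M_j]\rangle$ is defined on all of $H^2(\w M_j)$. It is additive and homotopy invariant. It can be evaluated on the characteristic submanifold $\rp^4\sharp Y$, and this gives $\phi(u)=u|_Y\cdot f_j^*(u|_Y)$. So $\phi$ vanishes on the classes that come from the $N_i$, and it is nonzero on the class of a basis tensor of $Y$.

Hence $j$ is the largest $i$ for which $\phi$ is nonzero on the reduction of $H^2(\w M_j;\z/2^i)$. Therefore $M_1,\dots,M_r$ are pairwise homotopy inequivalent.
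\end{proof}

\end{document}
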